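\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}

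\title{A short proof of the spin criteria\\ for cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daura Serrano and Lawn recently obtained criteria for a cohomogeneity one manifold to admit a spin structure or an invariant spin structure. We give a short, self-contained proof of their criteria for all four types of action. One argument treats the invariant and non-invariant statements together, and all the gluing criteria come from one identity for a frame field on a normal disk.
\end{abstract}

\section{Introduction}

Let a compact connected Lie group $G$ act on a manifold $M$. One may ask whether $M$ is spin, and whether it is \emph{$G$-spin}, by which we mean that the action lifts to some spin structure. For homogeneous spaces both questions are answered by the isotropy representation \cite{CGT,AC,DKL}. For actions of cohomogeneity one they were answered by Daura Serrano and Lawn \cite{DL}, under connectedness assumptions on the isotropy groups. Their result has a part for each of the four possible orbit spaces. The hardest is the closed interval, where $M$ is a union of two disk bundles $M_+$ and $M_-$ over singular orbits $G/K_\pm$, meeting in a principal orbit $G/H$.

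The proof in \cite{DL}, which is the only one we know of, rests on an equivariant two-out-of-three lemma and on descent of spin structures along free actions of connected and of discrete groups. To glue in codimension two, it presents the principal orbit in two ways as $(G\times S^1)/K_\pm$, compares the two presentations on the covering $G/H_0$, and counts spin structures. Invariant structures are then glued by a further lemma.

The purpose of this paper is to prove the same criteria, under the same hypotheses, without any of these steps. Two observations replace them.
\begin{itemize}
\item Restricting a spin structure to a $G$-orbit in the frame bundle gives a character $\pi_1(G)\to\Z/2$, which is zero exactly when the structure is invariant. So it is enough to find the set $S(M)$ of characters that occur.
\item A spin structure on $G/H$ extends across a singular orbit if and only if it vanishes on one loop of frames, the meridian. Its value on that loop is tied to its character by a single linear equation (Lemma~\ref{extension}).
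\end{itemize}
Beyond Mostert's description of the four types, we use only the definition of a spin structure by double coverings and the elementary exact sequences of algebraic topology.

Sections~2 and~3 fix notation and prove two standard lemmas. In Section~4 we treat actions with no singular orbit and recover \cite[Theorems 4.1 and 4.2]{DL}. In Section~5 we treat one singular orbit and recover \cite[Theorems 5.1 and 5.6]{DL}. In Section~6 we treat two singular orbits, with $K_\pm$ connected, and show the following.
\begin{itemize}
\item If $|\pi_0(H)|$ is odd, then $S(M)=S(M_+)\cap S(M_-)$.
\item If $|\pi_0(H)|$ is even, then $S(M)$ is cut out of $S(M_+)$ by one explicit equation.
\end{itemize}
The five gluing criteria \cite[Propositions 6.2, 6.4, 6.6, 6.7 and 6.10]{DL} follow from this computation by linear algebra over $\Z/2$. Section~7 contains two examples, adapted from \cite{DL}, in which gluing fails.

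The criteria are due to Daura Serrano and Lawn, and several of our ingredients also have precedents. Spin structures on disk bundles are already labelled by characters in \cite{DL}, and a form of the meridian test is derived there for the case of even $|\pi_0(H)|$ \cite[Lemma 6.5]{DL}. Testing extension across a submanifold of codimension two on a normal circle is classical; compare \cite{KT}. We obtain the test by applying to the frame bundle the usual computation of the fundamental group of a cohomogeneity one manifold \cite[\S1]{Ho}. That an equivariant principal bundle is itself of cohomogeneity one is due to Grove and Ziller \cite{GZ1,GZ2}. Hambleton and Hausmann \cite{HH} classified such bundles, using the radial parallel transport that we use in Section~6. What is new here is the short route from these ideas to the criteria.

\section{Preliminaries on cohomogeneity one manifolds}

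Throughout, $G$ is a compact connected Lie group acting smoothly on a connected manifold $M$, with principal orbit $G/H$ of codimension one. We put $a=|\pi_0(H)|$. \emph{Homology and cohomology have coefficients in $\Z/2$.} Thus $H^1(X)=\Hom(\pi_1(X),\Z/2)$ is the dual of $H_1(X)$ for connected $X$, and $H_1(G)=\pi_1(G)/2\pi_1(G)$.

Let $H\subset K\subset G$, and let $K$ act orthogonally on $\R^{l+1}$ and transitively on the unit sphere, with stabiliser $H$ at a unit vector $v_0$. If $D$ is the closed unit disk, we call $G\times_KD$ a \emph{tube}. Its boundary is identified with $G/H$ by $gH\mapsto[g,v_0]$.

\begin{theorem}[Mostert \cite{Mo}; see {\cite[IV.8]{Br}}]
Up to equivariant diffeomorphism, $M$ is one of the following:
\begin{itemize}
\item[(1)] the mapping torus of a map $gH\mapsto gxH$ of $G/H$, where $x\in N_G(H)$;
\item[(2)] a union $M_+\cup_{G/H}M_-$ of two tubes $M_\pm=G\times_{K_\pm}D_\pm$;
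\item[(3)] the product $G/H\times\R$;
\item[(4)] an open tube $G\times_K\R^{l+1}$.
\end{itemize}
\end{theorem}

A real representation $V$ of a compact connected group $K$ defines a class
\[
w(V)\in H^1(K),\qquad w(V):\pi_1(K)\longrightarrow\pi_1\bigl(\SO(V\oplus\R^3)\bigr)=\Z/2,
\]
which is additive under direct sums. For a tube with $K$ connected, let $i:H\to K$ and $j:K\to G$ be the inclusions and set
\[
\sigma=w(\fg/\fk),\qquad \nu=w(\R^{l+1}).
\]
In \cite{DL}, $\sigma$ is written $\sigma_{G/K*}$, and for $l=1$ the class $\nu$ is written $\delta_2\circ q_*$. Connectedness of $K$ forces $l\geq1$, and the homotopy sequence of $H\to K\to S^l$ gives two facts.
\begin{itemize}
\item[(A)] If $l\geq2$, then $a=1$ and $\pi_1(H)\to\pi_1(K)$ is onto, so $i^*:H^1(K)\to H^1(H)$ is injective.
\item[(B)] If $l=1$, then $K$ acts through a homomorphism $q:K\to\SO(2)$ with $q_*\pi_1(K)=a\Z$, and $\pi_0(H)\cong\Z/a$. Since $\nu$ is $q_*$ modulo $2$, we have $\nu=0$ if and only if $a$ is even.
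\end{itemize}

\section{Invariant spin structures and characters}

Let $X$ be a connected oriented $G$-manifold with an invariant metric. We add to $TX$ a trivial bundle with trivial action, so that the rank is $N\geq3$, and write $FX$ for the principal $\SO(N)$-bundle of oriented orthonormal frames of the sum. Up to equivariant isomorphism it does not depend on the metric. The added summand changes neither the spin structures nor the lifts of the action: one passes back and forth by extending the structure group and by restricting to the original frames. A principal orbit has an invariant unit normal field, so for oriented $M$ we may take $F(G/H)=FM|_{G/H}$.

A spin structure is a double covering $\Lambda:P\to FX$ which is nontrivial on the fibres \cite[II.1]{LM}. If $z\in H_1(FX)$ is the class of the nontrivial loop in a fibre, the set of spin structures is therefore
\[
\Spin(X)=\{f\in H^1(FX):f(z)=1\}.
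\]
A spin structure is \emph{$G$-invariant} if the action on $FX$ lifts to an action on $P$ commuting with $\Spin(N)$.

\begin{definition}
Let $ev:G\to FX$ be an orbit map. The \emph{character} of $f\in\Spin(X)$ is $\psi_f=ev^*f\in H^1(G)$. We put $S(X)=\{\psi_f:f\in\Spin(X)\}$, and $S(X)=\emptyset$ if $X$ is not orientable.
\end{definition}

All orbit maps are homotopic because $FX$ is connected. Hence the character is well defined, and it is unchanged by pullback along an equivariant map of frame bundles, for instance by restriction to a tube or a principal orbit.

The next lemma is standard covering space theory; compare \cite[I.9]{Br} and \cite[Lemma 3.6]{DL}.

\begin{lemma}\label{invariant}
A spin structure $f$ is $G$-invariant if and only if $\psi_f=0$. Thus $X$ is spin if and only if $S(X)\neq\emptyset$, and $G$-spin if and only if $0\in S(X)$.
\end{lemma}

\begin{proof}
If the action lifts to $P$, then so does $ev$, and $\psi_f=0$. Conversely, if $\psi_f=0$, then the map $G\times P\to FX$, $(g,y)\mapsto g\Lambda(y)$, pulls $f$ back to zero. It therefore has a lift $G\times P\to P$, $(g,y)\mapsto gy$, with $ey=y$. Since $G$, $P$ and $\Spin(N)$ are connected, uniqueness of lifts gives $(gg')y=g(g'y)$ and $g(yA)=(gy)A$ for $A\in\Spin(N)$.
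\end{proof}

For $V=0$, the following lemma is the known criterion for homogeneous spaces \cite{AC,DKL,DL}.

\begin{lemma}\label{orbit}
Let $j:K\to G$ be the inclusion of a closed connected subgroup, and let $V$ be an orthogonal representation of $K$, possibly zero. Let $X$ be $G\times_KV$ or its unit disk bundle. Then $X$ is orientable, and $f\mapsto\psi_f$ is a bijection from $\Spin(X)$ onto
\[
S(X)=\{\psi\in H^1(G):j^*\psi=w(\fg/\fk)+w(V)\}.
\]
\end{lemma}

\begin{proof}
The manifold $X$ deformation retracts onto $G/K$. Along this orbit, its stabilised tangent bundle is associated with the stabilisation $\tau:K\to\SO(N)$ of $\fg/\fk\oplus V$. So $X$ is orientable, and $FX$ deformation retracts onto $(G\times\SO(N))/K$, where $K$ is embedded by $(j,\tau)$. As $K$ is connected,
\[
\pi_1(FX)=\bigl(\pi_1(G)\times\Z/2\bigr)\big/\{(j_*x,\tau_*x):x\in\pi_1(K)\}.
\]
The first factor comes from $ev$ and the second from the fibre. A spin structure is thus a homomorphism $(\psi,\mathrm{id})$ that vanishes on the relations, which means $\psi\circ j_*=\tau_*$.
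\end{proof}

\section{Manifolds of type (1) and type (3)}

\begin{theorem}\label{types13}
Let $M$ be of type (3), or let $M$ be orientable of type (1) with $H$ connected. Then $S(M)=S(G/H)$. In particular, $M$ is spin if and only if $G/H$ is, and $M$ is $G$-spin if and only if $G/H$ is.
\end{theorem}

\begin{proof}
In type (3), $M$ is orientable exactly when $G/H$ is, and then $FM=F(G/H)\times\R$. Pullback and restriction identify the spin structures, their characters and the lifts of the action. (For the lifts, this does not even require $G$ to be connected.)

In type (1), restriction gives $S(M)\subset S(G/H)$. Give $G/H$ the metric induced by a bi-invariant metric on $G$. The gluing map is then an equivariant isometry, and it preserves orientation because $M$ is orientable. Hence $FM$ is the mapping torus of the induced equivariant map $\Phi$ of $F(G/H)$. For $f\in\Spin(G/H)$, the spin structures $\Phi^*f$ and $f$ have the same character, so they are equal by Lemma~\ref{orbit}. The Wang sequence
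\[
H^1(FM)\longrightarrow H^1(F(G/H))\xrightarrow{\ \Phi^*-1\ }H^1(F(G/H))
\]
now shows that $f$ extends to $M$.
\end{proof}

\section{Manifolds of type (4)}

\begin{theorem}\label{type4}
Let $M=G\times_K\R^{l+1}$ be of type (4), with $K$ connected.
\begin{itemize}
\item[(1)] If $l\geq2$, then $M$ is spin, or $G$-spin, exactly when $G/H$ is.
\item[(2)] If $l=1$ and $a$ is even, then $M$ is spin, or $G$-spin, exactly when $G/K$ is.
\item[(3)] Let $l=1$ and let $a$ be odd. Then at most one of $M$ and $G/K$ is $G$-spin. If $\nu\in\im j^*$, then $M$ is spin exactly when $G/K$ is. If $\nu\notin\im j^*$, then at most one of them is spin.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{orbit},
\[
S(M)=(j^*)^{-1}(\sigma+\nu),\qquad S(G/K)=(j^*)^{-1}(\sigma).
\]
In case (2) we have $\nu=0$ by (B), so these sets are equal. In case (3) we have $\nu\neq0$, so they are disjoint and at most one contains $0$. If $\nu$ lies in the subspace $\im j^*$, then both or neither of $\sigma$ and $\sigma+\nu$ do. Otherwise at most one does.

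In case (1), we have isomorphisms of representations of $H$
\[
\fg/\fk\oplus\R^{l+1}\cong\fg/\fk\oplus\fk/\fh\oplus\R v_0\cong\fg/\fh\oplus\R.
\]
By (A), $H$ is connected and $i^*$ is injective. So $j^*\psi=\sigma+\nu$ is equivalent to $i^*j^*\psi=w(\fg/\fh)$, and Lemma~\ref{orbit} gives $S(M)=S(G/H)$.
\end{proof}

\section{Manifolds of type (2)}

\subsection{Extension across a singular orbit}

Let $T=G\times_KD$ be an oriented tube with $l\geq1$, and regard $D$ as the slice $\{[e,v]:v\in D\}$. Choose a frame $s(0)\in FT$ at its centre, and define $\tau:K\to\SO(N)$ by $k\,s(0)=s(0)\tau(k)$. Parallel transport along the radii of $D$ extends $s(0)$ to a section $s:D\to FT$. It satisfies
\begin{equation}\label{key}
k\,s(v)=s(kv)\,\tau(k)\qquad(k\in K,\ v\in D),
\end{equation}
because $k\,s(tv)$ and $s(tkv)\tau(k)$ are parallel along the same radius and agree at $t=0$.

The \emph{meridian} $m\in H_1(F(G/H))$ is the class of the loop $s|_{\partial D}$ if $l=1$, and is $0$ if $l\geq2$.

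\begin{lemma}\label{extension}
A spin structure $f$ on $G/H$ extends to $T$ if and only if $f(m)=0$. If $K$ is connected, then every $f\in\Spin(G/H)$ satisfies
\[
j^*\psi_f=\sigma+\nu+f(m)\,\nu.
\]
\end{lemma}

\begin{proof}
By \eqref{key}, the map $[g,A,v]\mapsto g\,s(v)A^{-1}$ identifies $(G\times\SO(N))\times_KD$ with $FT$, where $K$ is embedded by $(j,\tau)$. So $FT$ is a disk bundle with fibre $s(D)$, and its sphere bundle is $F(G/H)$. The homotopy sequence of the sphere bundle reads
\[
\pi_1(\partial D)\xrightarrow{\ s_*\ }\pi_1(F(G/H))\longrightarrow\pi_1(FT)\longrightarrow1,
\]
which proves the first claim.

Now let $K$ be connected, so that $\tau_*=\sigma+\nu$. In \eqref{key}, put $v=v_0$ and let $k$ run through a loop $x\in\pi_1(K)$. If $l=1$, then $kv_0$ winds $q_*x$ times around $\partial D$, and if $l\geq2$ it traces a contractible loop. Comparing the two sides in $H_1(F(G/H))$ gives
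\[
ev_*j_*x=\nu(x)\,m+(\sigma+\nu)(x)\,z.
\]
Applying $f$ proves the second claim.
\end{proof}

\subsection{Gluing}

Let $M=M_+\cup_{G/H}M_-$ be of type (2), with $K_\pm$ connected. The two tubes are orientable and their intersection is connected, so we may orient $M$. We mark the data of $M_\pm$ with a sign. By Lemma~\ref{orbit},
\[
S_\pm:=S(M_\pm)=(j_\pm^*)^{-1}(\sigma_\pm+\nu_\pm).
\]

If $a$ is even, then $l_+=l_-=1$ by (A). In this case we let $(\gamma,\epsilon)\in H_1(G)\times\Z/2$ be \emph{any} pair such that
\begin{equation}\label{pair}
ev_*\gamma+\epsilon z=m_++m_-.
\end{equation}
Such a pair exists and can be written down from the groups. Multiply $s_-$ by a constant matrix so that $s_+$ and $s_-$ give the same frame $u$ at $eH$. Then $\tau_+=\tau_-$ on $H$, by \eqref{key}. Choose $h\in H$ representing a generator of $\pi_0(H)$, and paths $c_\pm$ in $K_\pm$ from $e$ to $h$. The paths $(c_\pm,\tau_\pm\circ c_\pm)$ have the same endpoints, so together they form a loop in $G\times\SO(N)$; let $(\gamma,\epsilon)$ be its class. The degree of $c_\pm$ in the circle $K_\pm/H$ generates $\Z/a$, so it is odd. By \eqref{key}, the map $(g,A)\mapsto guA^{-1}$ therefore sends the two paths to loops of classes $m_\pm$. This gives \eqref{pair}.

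\begin{proposition}\label{characters}
If $a$ is odd, then $S(M)=S_+\cap S_-$. If $a$ is even, then $S(M)=\{\psi\in S_+:\psi(\gamma)=\epsilon\}$.
\end{proposition}

\begin{proof}
Restriction gives $S(M)\subset S_+$. For $\psi\in S_+$, Lemma~\ref{orbit} provides exactly one spin structure on $M_+$ with character $\psi$. Let $f_\psi$ be its restriction to $G/H$. By the Mayer--Vietoris sequence, classes in $H^1(FM_+)$ and $H^1(FM_-)$ come from a common class on $FM$ if and only if they agree on $F(G/H)$. So $\psi\in S(M)$ if and only if $f_\psi$ extends to $M_-$. Lemma~\ref{extension} now gives
\begin{gather}
\psi\in S(M)\iff f_\psi(m_-)=0,\label{test}\\
j_-^*\psi=\sigma_-+\nu_-+f_\psi(m_-)\,\nu_-.\label{linear}
\end{gather}
If $a$ is odd, then either $l_-\geq2$ and $m_-=0$, or $l_-=1$ and $\nu_-\neq0$. In both cases \eqref{linear} shows that $f_\psi(m_-)=0$ if and only if $\psi\in S_-$. If $a$ is even, then $f_\psi(m_+)=0$ and \eqref{pair} give $f_\psi(m_-)=\psi(\gamma)+\epsilon$.
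\end{proof}

If $M$ is spin or $G$-spin, then so are both tubes. The gluing criteria say when the converse holds. For invariant structures, it suffices to put $\psi=0$ in Proposition~\ref{characters} and to recall (A).

\begin{theorem}\label{type2inv}
Let $M$ be of type (2) with $K_\pm$ connected, and let $M_+$ and $M_-$ be $G$-spin. If $a$ is odd, in particular if $l_+\geq2$ or $l_-\geq2$, then $M$ is $G$-spin. If $a$ is even, then $M$ is $G$-spin if and only if $\epsilon=0$.\qed
\end{theorem}

Let $U_\pm$ be the image of $j_{\pm*}:H_1(K_\pm)\to H_1(G)$. If $M_\pm$ is spin, then all elements of $S_\pm$ have the same restriction $\chi_\pm:U_\pm\to\Z/2$, namely $\chi_\pm(j_{\pm*}x)=\sigma_\pm(x)+\nu_\pm(x)$. The set $S_\pm$ consists of all linear extensions of $\chi_\pm$ to $H_1(G)$.

\begin{theorem}\label{type2}
Let $M$ be of type (2) with $K_\pm$ connected, and let $M_+$ and $M_-$ be spin.
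\begin{itemize}
\item[(1)] Each of the following conditions implies that $M$ is spin:
\begin{itemize}
\item[(i)] $l_+\geq2$ or $l_-\geq2$;
\item[(ii)] $\nu_+\notin\im j_+^*$ or $\nu_-\notin\im j_-^*$;
\item[(iii)] $\ker j_+^*\neq\ker j_-^*$.
\end{itemize}
\item[(2)] If $a$ is odd and $\ker j_+^*=\ker j_-^*$, then $U_+=U_-$, and $M$ is spin if and only if $\chi_+=\chi_-$.
\item[(3)] If $a$ is even, then $M$ fails to be spin if and only if some $x\in\pi_1(K_+)$ satisfies $j_{+*}x=\gamma$ in $H_1(G)$ and $\sigma_+(x)+\epsilon=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Suppose that $M$ is not spin. By \eqref{test}, $f_\psi(m_-)=1$ for every $\psi$ in the nonempty set $S_+$. Hence $l_-=1$, and \eqref{linear} becomes
\[
j_-^*\psi=\sigma_-\qquad\text{for all }\psi\in S_+.
\]
Taking any $\psi'\in S_-$, we get $\nu_-=j_-^*(\psi+\psi')\in\im j_-^*$. Moreover, $j_-^*$ is constant on $S_+$, which is a coset of $\ker j_+^*$, so $\ker j_+^*\subset\ker j_-^*$. The same conclusions hold with the signs exchanged. Thus (i), (ii) and (iii) all fail.

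(2) The annihilator of $U_\pm$ is $\ker j_\pm^*$, so $U_+=U_-$. Two linear forms on this subspace have a common extension exactly when they are equal, and $S(M)=S_+\cap S_-$.

(3) By Proposition~\ref{characters}, $M$ is spin if and only if $\chi_+$ has a linear extension taking the value $\epsilon$ at $\gamma$. This fails exactly when $\gamma\in U_+$ and $\chi_+(\gamma)\neq\epsilon$. Since $\nu_+=0$, this is the stated condition.
\end{proof}

\begin{remark}
The pair $(\gamma,\epsilon)$ used in \cite{DL} satisfies \eqref{pair}, so the two theorems contain the criteria as they are stated there. That pair is chosen so that its image in $\pi_1(F(G/H))$ is $r\gamma_+-\gamma_-$. Here $r$ is odd, and $\gamma_\pm$ is the orbit of a frame under the circle action $[g,v]\mapsto[g,e^{i\theta}v]$ on $\partial M_\pm$. This action extends to $M_\pm$. Written in the frames $s_\pm$, its differential at $v\in D_\pm$ is a loop of matrices whose homotopy class does not depend on $v$. At $v=0$ it is one full turn of the normal plane. Hence $\gamma_\pm=m_\pm+z$ in $H_1(F(G/H))$, and $r\gamma_+-\gamma_-=m_++m_-$.

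Corollary 6.3 of \cite{DL} is also covered. Its hypothesis says that, for one of the signs, $\nu_\pm$ is nonzero on a loop that contracts in $G$, and this implies (ii).
\end{remark}

\begin{remark}
The first part of Lemma~\ref{extension} does not need $K$ to be connected. Together with the Mayer--Vietoris sequence, it gives a criterion for every oriented $M$ of type (2) with $l_\pm\geq1$. Such an $M$ is spin if and only if $z\notin\langle m_+,m_-\rangle$, and $G$-spin if and only if $z\notin\langle m_+,m_-\rangle+\im ev_*$, where the spans are taken in $H_1(F(G/H))$.
\end{remark}

\section{Examples}

\begin{example}
Two spin tubes need not glue to a spin manifold. The following is a seven-dimensional variant of the example in \cite[Lemma 6.11 and Remark 6.12]{DL}. In $G=\U(3)$, take the block diagonal subgroups
\[
K_+=\U(2)\times1,\qquad K_-=\SU(2)\times\U(1),\qquad H=\SU(2)\times1.
\]
The loops $x_+=\diag(e^{i\theta},1,1)$ and $x_-=\diag(1,1,e^{i\theta})$ generate $\pi_1(K_+)$ and $\pi_1(K_-)$. Each also generates $\pi_1(G)$, and $\nu_\pm(x_\pm)=1$. On $\fg/\fk_\pm=\C^2\oplus\R$ they act with weights $(1,0)$ and $(-1,-1)$, so $\sigma_+(x_+)=1$ and $\sigma_-(x_-)=0$. Thus $S_+=\{0\}$, while $S_-$ consists of the nonzero character. Both tubes are spin, and $M$ is not.

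Now replace $G$ by its connected double covering. The preimages of $K_\pm$ are connected, that of $H$ has two components, and both characters pull back to zero. So both tubes become invariantly spin, and the obstructions for even $a$ also occur.
\end{example}

\begin{example}
The connectedness of $H$ cannot be dropped from Theorem~\ref{types13}. We check the example of \cite[Proposition 4.5]{DL} with Stiefel--Whitney classes. On $(S^2)^5$, let $\alpha$ be antipodal on the first four factors and $\beta$ on the last four. The quotient $X=(S^2)^5/\langle\alpha\rangle$ is homogeneous under $\SO(3)^5$. Let $M$ be the mapping torus of the equivariant map $\beta:X\to X$.

We have $\pi_1(M)=\Z/2\times\Z$. Let $x,t\in H^1(M)$ be dual to the two generators, so that $t^2=0$. Since the antipodal map acts by $-1$ on the fibres of $TS^2\oplus\R=S^2\times\R^3$, the total Stiefel--Whitney class of $M$ is
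\[
(1+x)^3(1+x+t)^9(1+t)^3=1+xt+\text{terms of degree at least }3.
\]
The class $xt$ is nonzero because $H^2(\pi_1(M))$ injects into $H^2(M)$, and it restricts to zero on $X$. So $M$ is orientable and not spin, although its principal orbit is spin.
\end{example}

\end{document}
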